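\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{Curlicues are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed planar curve is a uniform limit of closed self-similar shrinkers (curlicues) for the curve diffusion flow, with any prescribed turning number. The shrinkers rotate arbitrarily slowly, and they move by pure homothety if the given curve has a mirror symmetry. In each turning number there are exponentially many homothetic shrinkers without rotational symmetry, and the homothetic shrinker equation has positive topological entropy.
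\end{abstract}

\section{Introduction}

\subsection{Shrinkers for the curve diffusion flow}

Identify the plane with $\C$, put $\ip xy=\Re(x\bar y)$, and let $\S=\R/2\pi\Z$. An immersed curve $\gamma$ has arc-length parameter $s$, tangent $\tau=\gamma_s=e^{i\theta}$, normal $\nu=i\tau$ and curvature $k=\theta_s$. The \emph{curve diffusion flow}
\begin{equation}\label{CDF}\tag{CDF}
\partial_t\gamma=-k_{ss}\,\nu
\end{equation}
is the planar case of Mullins' surface diffusion \cite{M57}, and is the $H^{-1}$-gradient flow of length. We call $\gamma$ a \emph{shrinker} if
\begin{equation}\label{eq:shrinker}
k_{ss}=\eps\,\ip{(1+i\beta)\gamma}{\nu}\qquad\text{for some }\eps>0,\ \beta\in\R.
\end{equation}
Up to reparametrisation, $(1-4\eps t)^{(1+i\beta)/4}\gamma$ then solves \eqref{CDF}. A closed shrinker thus contracts to the origin and forms a Type~I singularity at time $1/(4\eps)$. The number $\beta$ is its rate of rotation, and the shrinker is \emph{homothetic} if $\beta=0$. Replacing $\gamma$ by $\gamma/R$ replaces $\eps$ by $R^4\eps$.

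For second-order flows the corresponding curves are rigid. The closed homothetic shrinkers of the curve shortening flow are circles and the rotationally symmetric curves of Abresch and Langer \cite{AL86}, which are indexed by one rational number. Andrews \cite{A03} classified the homothetic solutions of the flows by powers of curvature, and Halldorsson \cite{H12} classified all self-similar solutions of the curve shortening flow.

Much less is known for \eqref{CDF}. A shrinking figure eight was observed numerically in \cite{EMS98}, and Edwards, Gerhardt-Bourke, McCoy, Wheeler and Wheeler \cite{EGMWW15} showed that the lemniscate of Bernoulli is a homothetic shrinker. In a recent study of the elastic, curve diffusion and ideal flows, Andrews and Wheeler \cite{AW26} found infinitely many more. Their \emph{epicyclic shrinkers} have dihedral symmetry of high order and large turning number, and are again indexed by one rational number. They ask for a rigorous construction of homothetic solutions without dihedral symmetry, which they observe numerically for the elastic flow. As a long-term goal they propose a complete classification for each of the three flows, and they note that this is open even in a fixed turning number.

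We show that for the curve diffusion flow there is no classification of Abresch--Langer type, in any turning number. Although \eqref{eq:shrinker} is an ordinary differential equation, its closed solutions can have essentially any shape.

\subsection{Main results}

\subsection*{Cornu spirals and polygonal gluing}

All our solutions come from one construction, which has three steps.
\begin{itemize}
\item The base arc is the Cornu spiral, which is stationary for \eqref{CDF}; see \cite{EGMWW15}. It unwinds from one point and winds into another. For small $\eps>0$ the winding stops tightening after roughly $e^{4\pi^2/\eps}$ turns, and the curve begins to unwind again. Cutting there gives a \emph{fundamental arc}.
\item We place a fundamental arc on each edge of an equilateral polygon. The curve makes a very large number of turns at each vertex. In the limit $\eps\to0$, the matching conditions relate the ratios of these numbers to the distances of the edge lines from the origin.
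\item We solve the limiting problem on polygons, and return to $\eps>0$ by Brouwer's fixed point theorem.
\end{itemize}
We call the resulting curves \emph{curlicues}, after the chains of Cornu spirals traced by quadratic exponential sums \cite{BG88}.

\smallskip
\noindent\textbf{Shrinkers of every shape.}
Our main result is a $C^0$-density theorem, of the kind usually associated with the $h$-principle.

\begin{theorem}\label{thm:dense}
Let $\Gamma:\S\to\C$ be continuous, let $\omega\in\Z$, and let $\delta>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a closed shrinker $\gamma$ with turning number $\omega$, with $\eps<\delta$ and $|\beta|<\delta$, which can be parametrised so that $\sup_{\S}|\gamma-\Gamma|<\delta$.
\item If $\Gamma(-u)=\overline{\Gamma(u)}$ for all $u$, then $\gamma$ can be chosen homothetic and with the same symmetry.
\end{enumerate}
\end{theorem}

Every nonempty compact connected subset of the plane is a Hausdorff limit of closed curves, so it is a Hausdorff limit of closed shrinkers. If it is symmetric about the real axis, it is a limit of closed homothetic shrinkers. The origin may be placed anywhere (anywhere on the axis in (b)), so the singular point can be prescribed as well.

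\smallskip
\noindent\textbf{Exponential growth and chaos.}
The next two results show that the homothetic equation is already complicated at one fixed value of $\eps$ and in a bounded part of phase space.

\begin{theorem}\label{thm:count}
There is a $c>0$ with the following property. For each $\omega\in\Z$ and all $\Lambda\ge\Lambda_0(\omega)$, there are at least $e^{c\Lambda}$ pairwise non-similar closed homothetic shrinkers with turning number $\omega$ and $\int|k|\,ds\le\Lambda$. None of them is a multiple cover, and the symmetry group of each consists of the identity and one reflection.
\end{theorem}

\begin{theorem}\label{thm:entropy}
For $\beta=0$, the flow that \eqref{eq:shrinker} defines on the space of states $(\gamma,\tau,k,k_s)$ has a compact invariant set with positive topological entropy.
\end{theorem}

Section~\ref{sec:arc} treats the fundamental arc and Section~\ref{sec:gluing} the gluing. Theorem~\ref{thm:dense} is proved in Section~\ref{sec:dense}, and Theorems~\ref{thm:count} and~\ref{thm:entropy} in Section~\ref{sec:count}.

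The use of fundamental arcs and reflections follows \cite{AW26}. Fresnel integrals also govern the boundary layers in the work of Okabe and Wheeler \cite{OW26} on symmetric critical points of the length-penalised ideal energy. In dynamical terms, the passage through an inflection point is a passage through resonance, at which adiabatic invariants jump \cite{AKN06}. Prescribing a very sensitive phase by an integer is an instance of the anti-integrable limit of Aubry and Abramovici \cite{AA90,BT15}. We use these ideas, but our proofs rely on no results from these works.

\subsection*{Open questions and outlook}

We do not know whether the symmetry in Theorem~\ref{thm:dense}(b) can be dropped. A count of parameters suggests that some symmetry is needed. Modulo rotations, homothetic shrinkers depend on three parameters, while closing up imposes four conditions. In (a) the missing parameter is $\beta$.

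\begin{conj}
Every closed homothetic shrinker for \eqref{CDF} has an axis of reflection.
\end{conj}

We do not address stability. Our method is also specific to \eqref{CDF}, since the Cornu spiral is stationary for neither the elastic nor the ideal flow. It would be interesting to know whether Theorems~\ref{thm:count} and~\ref{thm:entropy} hold for the expanders of those flows.

\section{The fundamental arc}\label{sec:arc}

\subsection{ODE formulation and apexes}

From now on $|\beta|\le1$ and $b=1+i\beta$. We write \eqref{eq:shrinker} as
\begin{equation}\label{eq:ode}
\gamma'=e^{i\theta},\qquad \theta'=k,\qquad k'=v,\qquad v'=\eps\ip{b\gamma}{\nu}.
\end{equation}
Solutions are analytic and exist for all $s$. The system is preserved by \emph{reversal},
\[
(\gamma,\theta,k,v)(s)\mapsto(\gamma,\theta+\pi,-k,v)(-s).
\]
\emph{Conjugation}, $(\gamma,\theta,k,v)\mapsto(\bar\gamma,-\theta,-k,-v)$, takes it to the same system with $-\beta$ in place of $\beta$.

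Put $q=\ip{b\gamma}{\tau}$. An \emph{apex} of a solution is a point at which $k\ne0$ and $kv=\eps q$. This notion is invariant under reversal and conjugation. At an apex, $v$ is determined by $(\gamma,e^{i\theta},k)$.

\subsection{The base arc: the Cornu spiral}

Let $C(s)=\int_0^se^{i\pi t^2}dt$. Integration by parts gives
\begin{equation}\label{eq:fresnel}
C(s)=\frac12e^{i\pi/4}+\frac{e^{i\pi s^2}}{2\pi is}+O(s^{-3})\qquad(s\to\infty).
\end{equation}
Hence $\ip{b(C-C(\infty))}{iC'}=-1/(2\pi s)+O(s^{-3})$, and there is an affine function $c_0(\beta)$ such that
\begin{equation}\label{eq:c0}
\log(2\pi S)+2\pi\int_0^S\ip{bC}{iC'}\,ds=c_0(\beta)+O(1/S)\qquad(S\to\infty).
\end{equation}

Given a sign $\sigma=\pm1$ and \emph{data} $X=(z,\phi,g)\in\C\times\R\times\R$, we solve \eqref{eq:ode} with
\begin{equation}\label{eq:ic}
\gamma(0)=z,\qquad\theta(0)=\phi,\qquad k(0)=0,\qquad
v(0)=\sigma\Big(2\pi+\eps\,\frac{g-c_0(\sigma\beta)}{2\pi}\Big).
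\end{equation}
At $\eps=0$ the solution is the Cornu spiral $\gamma_0(s)=z+e^{i\phi}\int_0^se^{i\sigma\pi t^2}dt$. It runs from $z-\zeta/2$ to $z+\zeta/2$, where $\zeta$ is the unit vector
\[
\zeta=e^{i(\phi+\sigma\pi/4)}.
\]

\subsection{Existence of a fundamental arc}

When $|k|$ is large, the last equation of \eqref{eq:ode} averages to $k''=-\eps/k$. This suggests that $\frac12v^2+\eps\log|k|$ is nearly conserved, so that $|k|$ grows to about $e^{2\pi^2/\eps}$ and then turns back. The following proposition makes this precise. Set
\[
\SN=\frac{e^{4\pi^2/\eps}}{2\sqrt{\pi\eps}}.
\]

\begin{proposition}\label{prop:arc}
Fix $M\ge1$. For all sufficiently small $\eps>0$ and all data with $|z|,|g|\le M$, the solution of \eqref{eq:ode}, \eqref{eq:ic} has a first apex $s^+$ in $(1,\infty)$ and a last apex $s^-$ in $(-\infty,-1)$. These depend continuously on $(X,\beta)$, and $\sigma s\,k(s)>0$ on $[s^-,s^+]\setminus\{0\}$. Write
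\[
\gamma^\pm=\gamma(s^\pm),\qquad
\kappa^\pm=\log|k(s^\pm)|-\frac{2\pi^2}{\eps},\qquad
\Phi^\pm=\sigma\big(\theta(s^\pm)-\phi\big).
\]
As $\eps\to0$ we have, uniformly in $(X,\beta)$,
\begin{align}
\sup_{[s^-,s^+]}|\gamma-\gamma_0|&=o(1),\qquad \gamma^\pm=z\pm\zeta/2+o(1),\label{eq:pos}\\
\kappa^\pm&=g\pm\pi\sigma\ip{bz}{i\zeta}+o(1),\label{eq:height}\\
\Phi^\pm&=\pi\SN e^{2\kappa^\pm}(1+o(1)).\label{eq:turn}
\end{align}
\end{proposition}

\begin{proof}
Reversal replaces $\zeta$ by $-\zeta$ and keeps $\sigma$ and $g$. Conjugation keeps $g$ and changes the signs of $\sigma$, $\beta$ and $\ip{bz}{i\zeta}$. It is therefore enough to treat $\sigma=1$ and $s\ge0$. We fix a large $S$ and take $\eps$ small in terms of $S$; at the end we let $\eps\to0$ and then $S\to\infty$. Constants in $O(\cdot)$ depend only on $M$, and those in $O_S(\cdot)$ may also depend on $S$.

Where $k>0$, define
\[
Z=\gamma+\frac\nu k,\qquad w=v-\frac{\eps q}{k},\qquad H=\frac{w^2-4\pi^2}{2\eps}+\log k.
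\]
The apexes there are the zeros of $w$. Since $q'=1+k\ip{b\gamma}{\nu}$, we have the exact identities
\begin{equation}\label{eq:identities}
Z'=-\frac{v}{k^2}\,\nu,\qquad
w'=-\frac\eps k\Big(1-\frac{qv}{k}\Big),\qquad
H'=\frac{q\,(\eps+vw)}{k^2}.
\end{equation}

\smallskip\noindent\emph{Step 1: the interval $[0,S]$.}
Smooth dependence on parameters gives $\gamma=\gamma_0+O_S(\eps)$, $k=2\pi s+O_S(\eps)$ and
\[
v(s)=2\pi+\eps\Big(\frac{g-c_0(\beta)}{2\pi}+\int_0^s\ip{b\gamma_0}{i\gamma_0'}\Big)+O_S(\eps^2).
\]
In particular $k>0$ on $(0,S]$ and $w>0$ on $[1,S]$. As $\gamma_0=z+e^{i\phi}C$, we have
\[
\int_0^S\ip{b\gamma_0}{i\gamma_0'}\,ds=\ip{bz}{ie^{i\phi}C(S)}+\int_0^S\ip{bC}{iC'}\,ds.
\]
Now $e^{i\phi}C(S)=\zeta/2+O(1/S)$ by \eqref{eq:fresnel}, and $q(S)/k(S)=O(1/S)$. Using \eqref{eq:c0} we obtain
\begin{equation}\label{eq:atS}
H(S)=g+\pi\ip{bz}{i\zeta}+O(1/S)+O_S(\eps),\qquad
\gamma(S)=z+\zeta/2+O(1/S)+O_S(\eps).
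\end{equation}

\smallskip\noindent\emph{Step 2: from $S$ to the apex.}
We have $0<w(S)<7$, $k(S)>6S$ and $|\gamma(S)|<M+1$. Let $[S,s^+)$ be the maximal interval on which
\[
0<w<7,\qquad k>S,\qquad |\gamma|<M+2.
\]
On this interval $q$ and $v$ are $O(1)$, so
\begin{equation}\label{eq:wprime}
w'=-\frac\eps k\big(1+O(1/S)\big)<0.
\end{equation}
In the rest of this step, integrals are over $[S,s]$ with $s<s^+$ arbitrary. By \eqref{eq:wprime}, $\int\eps/k=O(1)$. Since $w>0$, the negative part of $v$ satisfies $v_-\le\eps|q|/k$, and so $\int v_-=O(1)$. Recalling that $v=k'$, we deduce that $k\ge6S-O(1)>2S$ and
\[
\int\frac{|v|}{k^2}=\int\frac{v}{k^2}+2\int\frac{v_-}{k^2}=O(1/S),\qquad
\int\frac{\eps}{k^2}=O(1/S).
\]
By \eqref{eq:identities}, $Z$ and $H$ vary by $O(1/S)$ on $[S,s^+)$. The same then holds for $\gamma=Z-\nu/k$.

The bound on $H$ gives $\log k\le2\pi^2/\eps+O(1)$. Thus $w'$ is bounded away from zero and $s^+<\infty$. Of the inequalities defining $s^+$, only $w>0$ can fail at $s^+$. Hence $s^+$ is the first apex in $(1,\infty)$. It is a simple zero of $w$, so it depends continuously on $(X,\beta)$. Since $H(s^+)=\kappa^+$, the estimates \eqref{eq:pos} and \eqref{eq:height} follow from \eqref{eq:atS} and \eqref{eq:fresnel}.

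\smallskip\noindent\emph{Step 3: the total turning.}
Let $K=k(s^+)$. Since $H$ varies by $O(1/S)$, we have $k=K\exp(-w^2/(2\eps)+O(1/S))$ on $[S,s^+]$. Changing variables by \eqref{eq:wprime},
\[
\int_S^{s^+}k\,ds=\big(1+O(1/S)\big)\frac{K^2}{\eps}\int_0^{w(S)}e^{-w^2/\eps}\,dw
=\big(1+O(1/S)+o(1)\big)\frac{K^2}2\sqrt{\frac\pi\eps}.
\]
The main term equals $\pi\SN e^{2\kappa^+}$, and $\int_0^Sk\,ds=O(S^2)$ is negligible in comparison. This proves \eqref{eq:turn}.
\end{proof}

\begin{definition}
The \emph{fundamental arc} with data $X$ and sign $\sigma$ is the restriction of this solution to $[s^-,s^+]$.
\end{definition}

\section{Polygonal gluing}\label{sec:gluing}

\subsection{The matching conditions}

A \emph{chain} is a sequence of fundamental arcs with common $\eps$ and $\beta$, signs $\sigma_j=(-1)^j$, and data $X_j=(z_j,\phi_j,g_j)$ satisfying
\begin{equation}\label{eq:bounds}
|z_j|,\ |g_j|,\ |\phi_j-\phi_{j-1}|\le M.
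\end{equation}
The curvature has sign $-\sigma_j$ both at the end of arc $j-1$ and at the start of arc $j$. The tangent angles there are $\phi_{j-1}-\sigma_j\Phi_{j-1}^+$ and $\phi_j+\sigma_j\Phi_j^-$. Both points are apexes. The two arcs therefore join to a single solution of \eqref{eq:ode} provided that
\begin{equation}\label{eq:match}
\gamma_{j-1}^+=\gamma_j^-,\qquad
\kappa_{j-1}^+=\kappa_j^-,\qquad
\Phi_{j-1}^++\Phi_j^-+\sigma_j(\phi_j-\phi_{j-1})=2\pi n_j
\end{equation}
for a positive integer $n_j$. A chain indexed by $\Z$ is \emph{matched} if \eqref{eq:match} holds for all $j$. The resulting shrinker has exactly one zero of curvature on each arc, located at $z_j$. We call the piece between $z_{j-1}$ and $z_j$ the $j$th \emph{coil}. It satisfies
\begin{equation}\label{eq:coil}
\int_{\text{coil }j}k\,ds=\phi_j-\phi_{j-1}-2\pi\sigma_jn_j.
\end{equation}

We do not know $\Phi^\pm$ modulo $2\pi$. However, once $n_j$ has been prescribed, the relative estimate \eqref{eq:turn} is all that is needed.

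\begin{lemma}\label{lem:reduce}
Let $n_j$ be positive integers and put $\eta_j=\frac12\log(n_j/\SN)$. For small $\eps$, a chain satisfies \eqref{eq:match} for all $j$ if and only if, for all $j$,
\begin{align}
z_j-\zeta_j/2&=z_{j-1}+\zeta_{j-1}/2+E_j^1,\label{eq:R1}\\
2\pi\sigma_j\ip{bz_j}{i\zeta_j}&=\eta_{j+1}-\eta_j+E_j^2,\label{eq:R2}\\
g_j&=\tfrac12(\eta_j+\eta_{j+1})+E_j^3.\label{eq:R3}
\end{align}
Here $E_j^1,E_j^2,E_j^3$ are continuous functions of $(X_{j-1},X_j,X_{j+1},\beta)$. They do not depend on the integers $n_j$, and they tend to zero as $\eps\to0$, uniformly in $j$ and in data satisfying \eqref{eq:bounds}.
\end{lemma}

\begin{proof}
By \eqref{eq:pos}, the first condition in \eqref{eq:match} has the form \eqref{eq:R1}. Define $r_j$ by
\[
\Phi_{j-1}^++\Phi_j^-+\sigma_j(\phi_j-\phi_{j-1})
=\pi\SN\big(e^{2\kappa_{j-1}^+}+e^{2\kappa_j^-}\big)e^{2r_j}.
\]
By \eqref{eq:height}, \eqref{eq:turn} and \eqref{eq:bounds}, $r_j$ is continuous and uniformly $o(1)$. The other two conditions in \eqref{eq:match} say that $\kappa_{j-1}^++r_j=\kappa_j^-+r_j=\eta_j$. Grouped by arcs, these equations are
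\begin{equation}\label{eq:byarcs}
\kappa_j^-+r_j=\eta_j,\qquad \kappa_j^++r_{j+1}=\eta_{j+1}.
\end{equation}
By \eqref{eq:height}, their difference is \eqref{eq:R2} and their mean is \eqref{eq:R3}.
\end{proof}

\subsection{Closing conditions}\label{subsec:closing}

We close chains in two ways. In both, $l$ is an integer.

A \emph{periodic chain} has $X_{j+N}=(z_j,\phi_j+2\pi l,g_j)$ and $n_{j+N}=n_j$, where $N$ is even. It is matched if \eqref{eq:R1}--\eqref{eq:R3} hold for $0\le j<N$.

A \emph{mirror chain} is a periodic chain of period $2N$ with $\beta=0$ and
\[
X_{-1-j}=(\bar z_j,\pi-\phi_j,g_j),\qquad n_{-j}=n_j.
\]
Its data are determined by $l$ and $X_0,\dots,X_{N-1}$. In particular
\begin{equation}\label{eq:ghost}
X_{-1}=(\bar z_0,\pi-\phi_0,g_0),\qquad X_N=(\bar z_{N-1},2\pi l+\pi-\phi_{N-1},g_{N-1}).
\end{equation}
Arc $-1-j$ is obtained from arc $j$ by conjugation and reversal. Hence \eqref{eq:match} at $-j$ is equivalent to \eqref{eq:match} at $j$, and the condition on $\kappa$ is automatic at $j=0$ and $j=N$. In view of \eqref{eq:byarcs}, a mirror chain is matched if
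\begin{equation}\label{eq:mirror}
\eqref{eq:R1}\text{ holds for }0<j<N,\quad
\eqref{eq:R2},\eqref{eq:R3}\text{ hold for }0\le j<N,\quad
\Im\gamma_0^-=\Im\gamma_{N-1}^+=0.
\end{equation}

In both cases there are $4N$ real equations, and a matched chain is a closed shrinker. By \eqref{eq:coil} its turning number is
\begin{equation}\label{eq:turning}
l-\sum\sigma_jn_j,
\end{equation}
where the sum is over one period. A matched mirror chain is homothetic and symmetric about the real axis.

\subsection{Shrinkers from rigid polygons}

By a \emph{polygon} we mean a sequence of vertices $A_j\in\C$ whose edges $\zeta_j=A_{j+1}-A_j$ have unit length. Edges may cross or be retraced. Define real numbers $t_j,\mu_j$ and \emph{heights} $h_j$ by
\begin{equation}\label{eq:tmu}
A_j=(t_j+i\mu_j)\zeta_j,\qquad h_0=0,\qquad h_{j+1}-h_j=2\pi\sigma_j\mu_j.
\end{equation}
The midpoint $z_j$ of the $j$th edge satisfies
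\begin{equation}\label{eq:moment}
\ip{bz_j}{i\zeta_j}=\mu_j+\beta\big(t_j+\tfrac12\big).
\end{equation}

\begin{definition}
Consider a periodic polygon with a given even period. Deformations are understood to preserve this period and the edge lengths.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is \emph{balanced} if the heights have the same period and $\sum\sigma_je^{2h_j}=0$, the sum being over one period.
\item It is \emph{rigid} if every infinitesimal deformation of the polygon and of $\beta$, at $\beta=0$, which preserves the numbers \eqref{eq:moment} is a rotation about the origin with $\dot\beta=0$.
\item It is \emph{mirror-rigid} if $A_{-j}=\bar A_j$ and no nonzero infinitesimal deformation preserves this symmetry and all the $\mu_j$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:glue}
Let $\omega\in\Z$ and let $P$ be a balanced rigid polygon. For all small $\eps$ there is a matched periodic chain with turning number $\omega$, such that $\beta\to0$ and the segments $[z_j-\zeta_j/2,\,z_j+\zeta_j/2]$ converge to the edges of $P$ as $\eps\to0$. If instead $P$ is balanced and mirror-rigid, the same holds with a mirror chain.
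\end{proposition}

\begin{proof}
Take $l=0$. Choose integers $n_j=\SN e^{2h_j}+O(1)$ with the required periodicity and symmetry. Since $P$ is balanced, $\sum\sigma_jn_j=O(1)$. A bounded change of $n_0$ therefore makes \eqref{eq:turning} equal to $\omega$, and we still have $\eta_j=h_j+o(1)$.

Let $X_j^*$ be the data for which $z_j$ and $\zeta_j$ are the midpoint and direction of the $j$th edge of $P$, and $g_j=\frac12(h_j+h_{j+1})$. In the mirror case the unknown is $x=(X_0,\dots,X_{N-1})\in\R^{4N}$. In the periodic case we freeze $\phi_0=\phi_0^*$ and use $\beta$ as an unknown in its place. Let $x^*$ be the point given by the $X_j^*$ and $\beta=0$.

By Lemma~\ref{lem:reduce} and \eqref{eq:pos}, the $4N$ equations of Section~\ref{subsec:closing} have the form $F(x)=E_\eps(x)$. Here $E_\eps$ is continuous and tends to zero uniformly near $x^*$. The smooth map $F$ is obtained by dropping the error terms and replacing $\eta_j$ by $h_j$. By \eqref{eq:tmu} and \eqref{eq:moment}, $F(x^*)=0$.

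An element of $\ker DF(x^*)$ has $\dot g_j=0$ by \eqref{eq:R3}. By \eqref{eq:R1}, and the end conditions in the mirror case, it is a deformation of $P$ with the required periodicity or symmetry. By \eqref{eq:R2} it preserves \eqref{eq:moment}. It therefore vanishes by hypothesis, rotations being excluded in the periodic case by $\dot\phi_0=0$. So $F$ is a diffeomorphism near $x^*$. For small $\eps$, the map $F^{-1}\circ E_\eps$ sends a fixed small closed ball about $x^*$ into a concentric ball of radius $o(1)$. Brouwer's theorem provides a fixed point.
\end{proof}

\section{Shrinkers of every shape}\label{sec:dense}

\subsection{An abundance of polygons}

We now show that balance and rigidity can be arranged by modifying a polygon near one point.

Let $d=\pm1$ and $|A|>|\mu|$. The \emph{step} $(\mu,d)$ from $A$ is the unit edge
\begin{equation}\label{eq:step}
\zeta=\frac{A}{t+i\mu},\qquad t=d\sqrt{|A|^2-\mu^2}.
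\end{equation}
This agrees with the notation \eqref{eq:tmu}, and every step has $t\ne0$. The step $(\mu,+)$ followed by the step $(-\mu,-)$ goes out and back along one segment. We call this pair the \emph{spike} with parameter $\mu$.

\begin{lemma}[Balancing]\label{lem:balance}
Let $A_0,\dots,A_N$ be a polygon with $|A_r|,|A_{r+1}|>1$ for some $0<r<N-1$. By inserting finitely many spikes with $|\mu|\le1$ at these two vertices, one can give any prescribed values to the last height and to the sum of $\sigma_je^{2h_j}$ over the interior vertices.
\end{lemma}

\begin{proof}
Spikes do not change the parity of the index of any existing vertex. Put $\Delta=2\pi\sigma_r\mu$. A spike with parameter $\mu$ at $A_r$ raises all later heights by $2\Delta$. Finitely many spikes therefore give the last height its prescribed value.

Next insert at $A_r$ two consecutive spikes with parameters $\mu$ and $-\mu$. The four new heights are $h_r+\Delta$, $h_r+2\Delta$, $h_r+\Delta$ and $h_r$. So the existing heights are unchanged, and the sum changes by
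\[
\sigma_re^{2h_r}\big(-e^{2\Delta}+e^{4\Delta}-e^{2\Delta}+1\big)=\sigma_re^{2h_r}\big(e^{2\Delta}-1\big)^2.
\]
This takes every sufficiently small value of sign $\sigma_r$. By repetition we can add any amount of that sign. Insertions at the other vertex give the other sign.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $P$ be a periodic polygon with no vertex at the origin.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $P$ has even period $N\ge4$, that $t_{-1}=t_1=-1$, $t_0=0$ and $\mu_{-1}=\mu_0=\mu_1$, and that $t_j\ne0$ for $2\le j<N$. Then $P$ is rigid.
\item Suppose that $P$ has period $2N$, that $A_{-j}=\bar A_j$ and $t_0=-1$, and that $t_j\ne0$ for $1\le j<N$. Then $P$ is mirror-rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_{j+1}=(t_j+1+i\mu_j)\zeta_j$. Differentiating the two expressions for $|A_j|^2$ gives
\begin{equation}\label{eq:radial}
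t_j\dot t_j+\mu_j\dot\mu_j=(t_{j-1}+1)\dot t_{j-1}+\mu_{j-1}\dot\mu_{j-1}.
\end{equation}
In both cases a deformation preserves the argument of $A_N/A_0=\prod_{j=0}^{N-1}(t_j+1+i\mu_j)/(t_j+i\mu_j)$. If all the $\dot\mu_j$ vanish, this says that
\begin{equation}\label{eq:angular}
\sum_{j=0}^{N-1}\mu_j\big(|A_j|^{-2}-|A_{j+1}|^{-2}\big)\dot t_j=0.
\end{equation}
If all the $\dot\mu_j$ and $\dot t_j$ vanish, then all $|A_j|$ and $A_{j+1}/A_j$ are stationary, and the deformation is a rotation.

(a) Here $|\mu_0|=|A_0|\ne0$, and $\dot\mu_j=-(t_j+\frac12)\dot\beta$ by \eqref{eq:moment}. At $j=0$, equation \eqref{eq:radial} reads $-\mu_0\dot\beta/2=\mu_0\dot\beta/2$. Thus $\dot\beta=0$ and all $\dot\mu_j=0$. At $j=1$ it gives $\dot t_1=-\dot t_0$. At $j=2,\dots,N-1$ it gives successively $\dot t_j=0$. Since $|A_2|^2=|A_0|^2=|A_1|^2-1$, equation \eqref{eq:angular} becomes $2\mu_0(|A_0|^{-2}-|A_1|^{-2})\dot t_0=0$, and so $\dot t_0=\dot t_1=0$.

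(b) Here all $\dot\mu_j=0$, and \eqref{eq:radial} gives successively $\dot t_1=\dots=\dot t_{N-1}=0$. Since $|\mu_0|=|A_1|\ne0$ and $|A_0|\ne|A_1|$, equation \eqref{eq:angular} gives $\dot t_0=0$. An infinitesimal rotation that keeps $A_0$ real is zero.
\end{proof}

\begin{lemma}[Small moves]\label{lem:move}
There is a $c_1\in(0,1)$ such that, if $|B|\ge10$ and $|B'-B|\le c_1$, then $B$ is joined to $B'$ by four unit edges, each with $t\ne0$.
\end{lemma}

\begin{proof}
After a rotation we may assume $B>0$. Use the edges $e^{i\alpha},e^{i\alpha'},-e^{i\pi/6},-e^{-i\pi/6}$. Their sum vanishes at $(\alpha,\alpha')=(\pi/6,-\pi/6)$ and is a local diffeomorphism there. It therefore takes every small value with $|\alpha|,|\alpha'|\le\pi/3$. Each edge $\zeta$ starts at a point $A$ within distance $3$ of $B$, so $|t|=|\ip{A}{\zeta}|\ge|B|/2-3>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

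\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By a preliminary approximation, which retains the symmetry in case (b), we may assume that $\Gamma$ is piecewise linear and misses the origin. Take $R$ so large that $|R\Gamma|\ge20$, and put $A_0=R\Gamma(0)$. To \emph{follow} a path will mean to cut it into pieces of diameter at most $c_1$ and to join consecutive division points by Lemma~\ref{lem:move}.

In case (a), let $\zeta_{-1}=\zeta_0=-iA_0/|A_0|$. Then $t_{-1}=-1$, $t_0=0$ and $\mu_{-1}=\mu_0=|A_0|$. From $A_1$ take the step $(\mu_0,-)$, which has $t_1=-1$, and then the step $(0,+)$. This brings us to $A_3$. Now follow the path that goes straight to $A_0$, once around $R\Gamma$, and straight to $A_{-1}$. The result is a closed polygon with an even number of edges. Balance it by inserting spikes at $A_3$ and $A_4$, using Lemma~\ref{lem:balance}. By Lemma~\ref{lem:rigid}(a) the balanced polygon is rigid.

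In case (b), the points $A_0$ and $R\Gamma(\pi)$ are real. From $A_0$ take the step $(\sqrt{|A_0|^2-1},-)$, which has $t_0=-1$. Then follow the path that goes straight back to $A_0$ and along $R\Gamma|_{[0,\pi]}$, ending at $A_N=R\Gamma(\pi)$. Extend the polygon by $A_{-j}=\bar A_j$, with period $2N$. Then $\mu_{-1-j}=\mu_j$, so $h_{-j}=h_j$ and the heights have period $2N$. The sum that must vanish is
\[
1+2\sum_{0<j<N}\sigma_je^{2h_j}+\sigma_Ne^{2h_N}.
\]
We arrange this by inserting spikes at $A_1$ and $A_2$ before reflecting. By Lemma~\ref{lem:rigid}(b) the balanced polygon is mirror-rigid.

In either case we can divide $\S$ into consecutive intervals, one for each edge, so that on each interval $R\Gamma$ stays within a universal distance of the corresponding edge. In case (b) we do this symmetrically. Proposition~\ref{prop:glue} gives a closed shrinker $\tilde\gamma$ of turning number $\omega$. By \eqref{eq:pos} and the boundedness of $C$, each of its fundamental arcs lies within a universal distance of its edge. Parametrising each arc over the corresponding interval, we obtain
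\[
\sup_{\S}|\tilde\gamma/R-\Gamma|\le c_2/R
\]
with a universal constant $c_2$. First choose $R>c_2/\delta$. Then choose $\eps$ so small that the construction applies, that $R^4\eps<\delta$, and that $|\beta|<\delta$. The curve $\gamma=\tilde\gamma/R$ has the required properties.
\end{proof}

\section{Exponentially many homothetic shrinkers}\label{sec:count}

In this section $\beta=0$. We will glue arbitrarily many arcs at one fixed value of $\eps$, so the errors in Lemma~\ref{lem:reduce} can accumulate. We deal with this by repeating a block of steps that has two trapping annuli and turns about the origin at different rates in them. The trapping absorbs the radial errors. Moving the starting point from one annulus to the other changes the final polar angle by more than the accumulated angular error, which lets us close the curve.

\subsection{A block with two trapping annuli}

\begin{lemma}\label{lem:block}
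There are an even number $p\ge4$, steps $(\mu_j,d_j)_{0\le j<p}$, and numbers $R>0$ and $0<a_-<a_+<1$ with the following properties. Put $I=[R,4R]$, $I_+=[R,2R]$ and $I_-=[3R,4R]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The heights satisfy $h_p=0$ and $\sum_{j=0}^{p-1}\sigma_je^{2h_j}=0$.
\item If $|A_0|\in I$, the steps can be taken successively from $A_0$, and $|A_j|>\max\{2,|\mu_j|\}$ for $0\le j<p$. If $|A_0|$ lies in one of $I$, $I_+$, $I_-$, then $|A_p|$ lies in the interior of that interval.
\item The polar angle gained along the polygon from $A_0$ to $A_p$ is greater than $a_+$ if $|A_0|\in I_+$, and less than $a_-$ if $|A_0|\in I_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\lambda<\frac12$ let $f_\lambda(u)=\sqrt{1-\lambda^2/u^2}$. Suppose that $\sum_{u=1}^4y_uf_\lambda(u)=0$ for all $\lambda$. Expanding in $\lambda^2$ gives $\sum_uy_uu^{-2n}=0$ for all $n\ge0$, so $y=0$. Hence the vectors $(f_\lambda(1),\dots,f_\lambda(4))$ span $\R^4$. Consequently there is a finite combination $f=\sum_rm_rf_{\lambda_r}$, with nonzero integer coefficients, such that
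\[
f(1)>0,\qquad f(2)<0,\qquad f(3)>0,\qquad f(4)<0.
\]
For each $r$ in turn, take the step $(-R\lambda_r,\operatorname{sgn}m_r)$ exactly $2|m_r|$ times.

By \eqref{eq:step}, the step $(-R\lambda,d)$ from a point $A$ with $|A|=Ru$, where $\frac34\le u\le5$, leads to
\[
A\Big(1+\frac{d\,f_\lambda(u)}{Ru}+\frac{i\lambda}{Ru^2}\Big).
\]
So, uniformly for $u\in[1,4]$, the whole block sends $u$ to $u+2f(u)/R+O(R^{-2})$. It gains the angle $a/(Ru^2)+O(R^{-2})$, where $a=2\sum_r|m_r|\lambda_r>0$. For large $R$ the signs of $f$ give (ii), and (iii) holds with $a_+=a/(5R)$ and $a_-=a/(8R)$.

The heights depend only on the $\mu_j$. We obtain (i) by inserting spikes as in Lemma~\ref{lem:balance}. This changes neither the last vertex nor the angle gained.
\end{proof}

We fix this block and extend $\mu_j$, $d_j$ and $h_j$ periodically.

\subsection{Chains of arbitrary length}

\begin{proposition}\label{prop:long}
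There are $M,\delta,\eps_0>0$ with the following property. Let $\eps<\eps_0$, $m\ge1$ and $N=mp$. Let $l$ be an integer and $n_0,\dots,n_N$ positive integers such that
\begin{equation}\label{eq:range}
ma_-+1\le\pi l\le ma_+-1,\qquad |\eta_j-h_j|\le\delta\quad(0\le j\le N).
\end{equation}
Then there is a matched mirror chain with these $l$ and $n_j$ that satisfies \eqref{eq:bounds}.
\end{proposition}

\begin{proof}
We treat the error terms as unknowns. Let $\rho\in J=[3R/2,7R/2]$. Let $Y$ be a vector with entries $Y_j^1\in\C$ for $0\le j\le N$ and $Y_j^2,Y_j^3\in\R$ for $0\le j<N$, all of modulus at most $\delta$. Put
\[
B_0=\rho+Y_0^1,\qquad
\tilde\mu_j=\frac{\sigma_j}{2\pi}\big(\eta_{j+1}-\eta_j+Y_j^2\big),
\]
so that $|\tilde\mu_j-\mu_j|\le\delta$. Inductively, let $\zeta_j$ be the step $(\tilde\mu_j,d_j)$ from $B_j$, and set
\[
B_{j+1}=B_j+\zeta_j+Y_{j+1}^1,\qquad z_j=B_j+\zeta_j/2,\qquad g_j=\tfrac12(\eta_j+\eta_{j+1})+Y_j^3.
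\]
Properties (ii) and (iii) of Lemma~\ref{lem:block} are strict inequalities on compact sets. We can therefore fix $\delta<1/10$ so that they persist for a single block perturbed in this way. By induction over the blocks, all the $B_j$ are then defined, depend continuously on $(\rho,Y)$, and are bounded independently of $m$.

Let $\psi_j$ be the polar angle of $B_j$, chosen so that $|\psi_0|<1$ and $|\psi_{j+1}-\psi_j|<\pi/2$. If $\rho=3R/2$, every block starts with modulus in $I_+$. If $\rho=7R/2$, every block starts with modulus in $I_-$. By (iii) and \eqref{eq:range},
\begin{equation}\label{eq:sweep}
\psi_N>\pi l\quad\text{if }\rho=3R/2,\qquad\qquad \psi_N<\pi l\quad\text{if }\rho=7R/2.
\end{equation}

The number $B_j/\zeta_j$ has nonzero real part, so it has a continuous argument in $(-\pi/2,3\pi/2)$. Put
\[
\phi_j=\psi_j-\arg(B_j/\zeta_j)-\sigma_j\pi/4.
\]
Then $\zeta_j=e^{i(\phi_j+\sigma_j\pi/4)}$ and $|\phi_j-\psi_j|\le2\pi$. This defines data $X_0,\dots,X_{N-1}$. Define $X_{-1}$ and $X_N$ by \eqref{eq:ghost}, with $\psi_N$ in place of $\pi l$. All these data satisfy \eqref{eq:bounds} with an $M$ that depends only on the block.

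Let $E=E(\rho,Y)$ be the vector, of the same shape as $Y$, whose entries are the errors of Lemma~\ref{lem:reduce}, except that
\[
E_0^1=(z_0-\zeta_0/2)-\gamma_0^-,\qquad E_N^1=\gamma_{N-1}^+-(z_{N-1}+\zeta_{N-1}/2).
\]
By Lemma~\ref{lem:reduce} and \eqref{eq:pos}, there is an $\eps_0$, depending only on $M$ and $\delta$, such that all entries of $E$ have modulus at most $\delta$ when $\eps<\eps_0$. Let $\Pi:\R\to J$ be the nearest-point projection. By Brouwer's theorem, the map
\[
(\rho,Y)\longmapsto\big(\Pi(\rho+\psi_N-\pi l),\,E(\rho,Y)\big)
\]
has a fixed point. By \eqref{eq:sweep} its first component is interior to $J$, so $\psi_N=\pi l$. The identity $Y=E$ gives \eqref{eq:R1}--\eqref{eq:R3} in the ranges required by \eqref{eq:mirror}. It also gives $\gamma_0^-=\rho$ and $\gamma_{N-1}^+=B_N$, and both of these are real.
\end{proof}

\subsection{Geometric distinctness and proof of Theorem~\ref{thm:count}}

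\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix an integer $D>M+p$. By Lemma~\ref{lem:block}(i), rounding and then adjusting one entry gives a $p$-periodic integer sequence $n_j^*$ with
\[
|n_j^*-\SN e^{2h_j}|\le p,\qquad \sum_{j=0}^{p-1}\sigma_jn_j^*=0.
\]
Fix $\eps<\eps_0$ so small that $|n_j-n_j^*|\le10D$ implies $n_j>0$ and $|\eta_j-h_j|\le\delta$, and that $\SN|e^{2h_j}-1|>20D$ whenever $h_j\ne0$. These choices do not depend on $\omega$ or $m$.

Let $m$ be large and choose $l$ as in \eqref{eq:range}. Since $ma_-/\pi\le l\le m$, for $m\ge m_0(\omega)$ there are $\chi_1,\dots,\chi_m\in\{0,1\}$ with
\[
2(\chi_1+\dots+\chi_{m-1})+\chi_m=l-\omega-10D.
\]
Given a word $\alpha=(\alpha_0,\dots,\alpha_{m-1})\in\{0,1\}^m$, define for $0\le j\le N$
\[
n_j=n_j^*+
\begin{cases}
10D,&j=0,\\
\chi_r,&j=rp,\ 1\le r\le m,\\
D\alpha_r,&j=rp+1\text{ or }j=rp+2,\ 0\le r<m,\\
0,&\text{otherwise.}
\end{cases}
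\]
In the sum $n_0+2\sum_{0<j<N}\sigma_jn_j+n_N$, the terms $n_j^*$ cancel and so do the terms $D\alpha_r$. The sum therefore equals $l-\omega$. By Proposition~\ref{prop:long} and \eqref{eq:turning}, we obtain a closed homothetic shrinker $\gamma_\alpha$ with turning number $\omega$ and $2N$ coils. Let
\[
\hat n_j=\frac1{2\pi}\int_{\text{coil }j}|k|\,ds.
\]
Then $\hat n_{-j}=\hat n_j$, and $|\hat n_j-n_j|<D/4$ by \eqref{eq:coil}. In particular $\int_{\gamma_\alpha}|k|\,ds\le c_3m$, with $c_3$ independent of $m$, $\alpha$ and $\omega$.

By the choice of $\eps$, coil $0$ is the only one of the $2N$ coils with $|\hat n_j-\SN-10D|\le2D$. Hence $\gamma_\alpha$ is not a multiple cover. Suppose that a similarity maps the image of $\gamma_\alpha$ onto that of $\gamma_{\alpha'}$. As the curves are analytic, it intertwines their arc-length parametrisations up to an affine change of parameter. So it maps coils to coils, preserving or reversing their order, and it preserves the numbers $\hat n_j$. It must then map coil $0$ to coil $0$. Hence the two sequences $\hat n_j$ agree, which forces $\alpha=\alpha'$.

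The same argument shows that a symmetry of $\gamma_\alpha$ either fixes coil $0$ pointwise or reverses it. A similarity is determined by its restriction to a curved arc, so the only symmetries are the identity and complex conjugation.

We have found $2^m$ pairwise non-similar shrinkers with the stated properties. The theorem follows with $m=\lfloor\Lambda/c_3\rfloor$ and $c=(\log2)/(2c_3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
All values of $\eps$ are equivalent by scaling, so we keep the value fixed above. Consider the matched chains that satisfy \eqref{eq:bounds}, have $\phi_0\in[0,2\pi]$, and have
\[
n_{rp+1}=n_1^*+D\alpha_r\quad\text{with }\alpha_r\in\{0,1\},\qquad\text{for all }r\in\Z.
\]
By \eqref{eq:match}, each $n_j$ is a continuous function of the data. These chains therefore form a compact set in the product topology. Every $\alpha\in\{0,1\}^\Z$ occurs. Indeed, apply the previous proof to longer and longer central subwords of $\alpha$, recentre the indices by a multiple of $p$, subtract a multiple of $2\pi$ from all the $\phi_j$, and pass to a subsequential limit.

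Let $\SX$ be the compact set of initial states \eqref{eq:ic} of arc $0$ of these chains. The orbits through $\SX$ cross $\{k=0\}$ transversally, once on each arc. The $p$th return map to $\{k=0\}$ shifts a chain by $p$, so it is a homeomorphism of $\SX$ with continuous return time. The symbol $\alpha_r$ can be read off from $\hat n_{rp+1}$, so it is a continuous function on $\SX$. Thus the $p$th return map has the full two-shift as a factor, and its topological entropy is at least $\log2$.

The orbits through $\SX$ fill a compact invariant set. On this set the flow is a suspension, with continuous positive roof function, of the first return map to $\{k=0\}$. That map has entropy at least $(\log2)/p$. By Abramov's formula \cite{Ab59}, the entropy of a suspended invariant measure is the entropy of the base measure divided by the mean of the roof function. The variational principle now shows that the flow has positive topological entropy.
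\end{proof}

\end{document}
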